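# A short proof of synchronisation for quasi-periodically forced circle diffeomorphisms with two attracting and two repelling fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a circle diffeomorphism with two attracting and two repelling fixed points under strong, localised quasi-periodic forcing. Rajasekar proved that for a positive measure set of frequencies the fibres synchronise and a sink-source orbit exists, while for another such set they synchronise along $C^1$ curves. We give a short, self-contained proof that needs no inductive construction of critical sets or of frequencies. The critical sets are defined directly, and resonant frequencies are removed in one step by counting itineraries. The first set of frequencies has measure greater than $3/4$.

## 1. Introduction

Attractors with irregular geometry are usually associated with chaos. In the early 1980s, Herman [8] and Grebogi, Ott, Pelikan and Yorke [7] found that quasi-periodic forcing breaks this association: an invariant graph may be discontinuous although it attracts exponentially. Keller [11] gave a rigorous treatment of such strange non-chaotic attractors for pinched skew products. Jäger [10] showed that they are forced by a sink-source orbit, which expands in both directions of time.

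For forced circle maps the standard method is a multiscale induction in the spirit of Benedicks and Carleson [1]. It was developed by Young [15], Bjerklöv [2] and Jäger [9] for fibre maps with one contracting and one expanding region. Rajasekar [13] extended it to two regions of each kind, where one must also show that orbits in different regions merge. As far as we know, that is the only existing proof of the theorem below. It builds each critical set from the previous one. At every scale it selects a return time, estimates boundary curves and their derivatives, proves merging, and removes frequencies from a growing family of intervals.

We replace that construction by three direct arguments.

1. Critical points are defined by the proportion of time that their past spends in the contracting regions and their future in the expanding ones. They have few itineraries, and an itinerary determines the base point up to an exponentially small error. One union bound then removes all resonant frequencies.
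2. A shortest-counterexample argument shows that, away from critical times, no orbit passes from a contracting region to an expanding one.
3. The sink-source orbit comes from the connectedness of an interval.

Several ingredients are borrowed. From [13] we take the regions $C_i,E_i$, the merging set $G$ and the switching set $S$. We also take from it the ideas of making a critical point return to $G$ in both time directions for part (a), and of using frequencies near $1/q$ for part (b). Slow returns, and transversality through one dominant term, come from [2, 9, 15]. Defining critical points by two-sided expansion follows Pujals and Rodriguez Hertz [12]; see also [4]. Playing low complexity against exponential smallness is the principle behind the elimination of double resonances by Bourgain and Goldstein [3]. The second argument is related to the sparse sets of errors of Gács [6] and of Durand, Romashchenko and Shen [5]. Smoothness of uniformly attracting graphs is classical [14]. No result of these papers is assumed below.

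## 2. The Setting

Let $\mathbb T=\mathbb R/\mathbb Z$, with metric $d$. As in [13], $f$ is a $C^1$ Morse–Smale diffeomorphism of $\mathbb T$ whose fixed points are
$$0<e_2<c_2<e_1<c_1<1,\qquad 0<f'(c_i)<1<f'(e_i).$$
Put $d_i=c_i-e_i$ and $\delta=\min\{e_1-c_2,\ 1-c_1+e_2\}$, and assume $400d_2<d_1$. The forced map is
$$F_\omega(\theta,x)=(\theta+\omega,\ f(x)+g(\theta)),\qquad g(\theta)=\frac{-a}{1+\lambda\cos^2(\pi\theta)}.$$

We write $(\theta_n,x_n)=F_\omega^n(\theta,x)$. The fibre Lyapunov exponents $\overline L^{\pm}(\theta,x)$ and $\underline L^{\pm}(\theta,x)$ are the upper and lower limits of $\frac1n\log|\partial x_{\pm n}/\partial x|$ as $n\to\infty$. An *invariant graph* is a measurable map $\Phi:\mathbb T\to\mathbb T$ with $F_\omega(\theta,\Phi(\theta))=(\theta+\omega,\Phi(\theta+\omega))$ for almost every $\theta$.

## 3. Statement of the theorem

**Theorem 3.1.** *Let $d_1<a<d_1+d_2+\delta$. There is $\lambda_0$ such that for every $\lambda>\lambda_0$ there are disjoint sets $\Omega_1,\Omega_2\subset\mathbb T\setminus\mathbb Q$ with the following properties. The set $\Omega_1$ has measure greater than $3/4$, and $\Omega_2$ consists of the irrationals in a non-empty open interval.*

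*(a) For $\omega\in\Omega_1$ there are invariant graphs $\Phi,\Psi$ such that, for almost every $\theta$,*
$$\begin{aligned}
\lim_{n\to\infty}d(x_n,\Phi(\theta_n))&=0&&\text{for all }x\ne\Psi(\theta),\\
\lim_{n\to\infty}d(x_{-n},\Psi(\theta_{-n}))&=0&&\text{for all }x\ne\Phi(\theta).
\end{aligned}\tag{3.1}$$
*Moreover, there is a sink-source orbit: some $(\theta,x)$ satisfies $\underline L^+(\theta,x)>0$ and $\underline L^-(\theta,x)>0$.*

*(b) For $\omega\in\Omega_2$ there are invariant $C^1$ curves $\Phi,\Psi$ such that (3.1) holds for every $\theta$.*

### 3.1 Remarks

(a) This is Theorem 3.1 of [13], where the bound obtained for the measure of $\Omega_1$ is $1/800$.

(b) The convergence in (3.1) is exponential, at a rate independent of $\lambda$. We prove (3.1) for almost every $\theta$ on a set of frequencies whose measure tends to $1$ as $\lambda\to\infty$.

(c) For $\omega\in\Omega_1$, neither graph agrees almost everywhere with a continuous function on any interval. In particular both are discontinuous on a dense set. This is shown at the end of section 9.

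## 4. Overview of the Paper

Section 5 describes the effect of a single visit to the region of strong forcing. Section 6 defines the critical sets and shows that orbits are trapped when these sets return slowly. Section 7, which uses only the definition of the critical sets, describes their structure. Section 8 deduces that most frequencies have slow returns. Section 9 proves the theorem.

We use three classical facts without proof: Dirichlet's approximation theorem, Birkhoff's ergodic theorem, and the uniform convergence of averages of continuous functions in a uniquely ergodic system.

## 5. Preliminaries

### 5.1 Notations

We write $\|x\|$ for the distance from $x$ to $\mathbb Z$, and $|A|$ for the Lebesgue measure of a set $A$. Throughout, $\lambda$ is sufficiently large in terms of $f$ and $a$, and $K,\kappa$ are positive constants independent of $\lambda$. Put
$$m=\lfloor\lambda^{1/10}\rfloor,\qquad q=m^2,\qquad I_0=[\tfrac12-\lambda^{-1/4},\ \tfrac12+\lambda^{-1/4}].$$

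*Step $k$* of an orbit is the map $x_k\mapsto x_{k+1}$. We call the step, or the integer $k$, a *kick* if $\theta_k\in I_0$, and *quiet* otherwise. A frequency is *slow* if $\|k\omega\|>|I_0|$ for $1\le k<q$. For a slow frequency, distinct kicks are at least $q$ apart.

### 5.2 Constructions

For $0<h<a$ let $w(h)=\sqrt{a/h-1}$. The hypotheses give $w(d_2)>20\,w(d_1)$. Set
$$C_i=[c_i-\eta,c_i+\eta],\quad E_i=[e_i-\eta,e_i+\eta],\quad C=C_1\cup C_2,\quad E=E_1\cup E_2,$$
where $\eta>0$ is fixed so small that:

- $10\eta<\min\{d_2,\ \delta,\ a-d_1,\ d_1+d_2+\delta-a\}$;
- $w(d_2+3\eta)>20\,w(d_1-3\eta)$ and $w(d_1+3\eta)>\frac34w(d_1-3\eta)$;
- $|f(E_i)|<\frac12$, and for some $\alpha<1$ we have $f'\le\alpha$ on $C$ and $1/f'\le\alpha$ on $E$.

Let $\Lambda$ bound both $f'$ and $1/f'$. Fix $\beta\in(0,1)$ so small that $\gamma:=\alpha^{1-\beta}\Lambda^\beta<1$. We will often use the following fact.

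> $(*)$ A product of $j$ non-negative factors, of which at most $\beta j$ exceed $\alpha$ and none exceeds $\Lambda$, is at most $\gamma^j$.

The set $\{|g|\ge h\}$ is an interval centred at $\frac12$ with half-length $\frac1\pi\arcsin(w(h)/\sqrt\lambda)$. Let $\sigma$ be this half-length for $h=d_1-3\eta$, so that $\sigma\sqrt\lambda$ tends to a positive constant. Define the following subsets of $I_0$:
$$S=\{|\theta-\tfrac12|\le\sigma\},\qquad S'=\{|\theta-\tfrac12|\le\tfrac34\sigma\},\qquad G=\{\sigma<|\theta-\tfrac12|<20\sigma\}.$$
By the choice of $\eta$,
$$|g|<d_1-3\eta\ \text{ outside }S,\qquad |g|>d_2+3\eta\ \text{ on }G,\qquad |g|>d_1+3\eta\ \text{ on }S'.\tag{5.1}$$

Lift $f$ to $\mathbb R$ so that it has fixed points. Each step then lifts to the increasing map $x\mapsto f(x)+g(\theta)$. List the attracting fixed points in decreasing order: $p_0=c_1$, $p_1=c_2$, $p_{i+2}=p_i-1$.

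Let $P_i=[p_i-\eta,p_i+\eta]$. Let $B_i$ be the closed interval obtained from the basin of $p_i$ by removing length $\eta$ at each end. Finally, let $H$ be the convex hull of $P_2\cup P_1$. Modulo $1$, the interval $H$ contains $C_1$ and is disjoint from $E_1$.

### 5.3 Estimates

**Lemma 5.1.**

*(a) $|g|\le\lambda^{-1/2}$ outside $I_0$.*

*(b) $|g(\theta)-g(\theta')|\le\pi\sqrt\lambda\,\max\{|g(\theta)|,|g(\theta')|\}\,\|\theta-\theta'\|$ for all $\theta,\theta'$.*

*(c) For $i=1,2$, the set where $|g|\in[d_i-2\eta,d_i+2\eta]$ consists of two intervals, one on each side of $\frac12$. On them $|g'|\ge\kappa\sqrt\lambda$.*

*Proof.* With $y=\sqrt\lambda\,|\cos\pi\theta|$ we have
$$|g|=\frac a{1+y^2},\qquad |g'|=\pi\sqrt\lambda\,|g|\,|\sin\pi\theta|\,\frac{2y}{1+y^2}.$$
Outside $I_0$ we have $y\ge2\lambda^{1/4}$, and $a<1$, which gives (a). The function $\log|g|$ is $\pi\sqrt\lambda$-Lipschitz, which gives (b). In (c), $y=w(|g|)$ stays in a fixed compact subset of $(0,\infty)$, and $|\sin\pi\theta|\to1$ as $\lambda\to\infty$. ∎

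**Lemma 5.2.**

*(a) A quiet step maps each $C_i$ into itself, and its inverse maps each $E_i$ into itself. Any $m$ or more consecutive quiet steps map $B_i$ into $P_i$. In particular they map $\mathbb T\setminus E$ into $C$, and $\mathbb T\setminus E_1$ into $H$.*

*(b) Let $h$ be the step over $\theta$ followed by at least $m$ quiet steps. Then $h(P_i)$ lies in the convex hull of $P_{i+1}\cup P_i$. Moreover:*

- *$h(P_i)\subset P_i$ if $i$ is even and $\theta\notin S$;*
- *$h(P_i)\subset P_{i+1}$ if $i$ is odd and $\theta\in G$, or if $i$ is arbitrary and $\theta\in S'$.*

*In particular, $h$ maps each of $C_1$ and $H$ into itself if $\theta\notin S$, and $h(H)\subset P_2$ if $\theta\in G$.*

*Proof.* (a) The sets $f(C_i)$, $f^{-1}(E_i)$ and, for some fixed $N$, $f^N(B_i)$ lie in the interiors of $C_i$, $E_i$ and $P_i$ respectively. These inclusions survive perturbations of size $\lambda^{-1/2}$, and $m\ge N$.

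(b) The first step maps $P_i$ into $P_i-|g(\theta)|$, where $|g(\theta)|\le a$. The repelling fixed point just below $p_i$ is $p_i-b$, with $b=d_1$ for even $i$ and $b=d_2$ for odd $i$. The next one lies at least $d_1+d_2+\delta>a+2\eta$ below $p_i$. Hence $P_i-|g(\theta)|$ lies in the convex hull of $B_{i+1}\cup B_i$. It lies in $B_i$ if $|g(\theta)|\le b-2\eta$, and in $B_{i+1}$ if $|g(\theta)|\ge b+2\eta$. Now apply (5.1), part (a) and monotonicity. ∎

Write $u^\pm=u\pm3m$. For a slow frequency, Lemma 5.2 gives the merging property
$$\theta_u\in G,\quad x_{u^-}\notin E_1\quad\Longrightarrow\quad x_{u^+}\in C_1.\tag{5.2}$$

## 6. Mechanism of slow-returns

**Definition 6.1 (Critical sets).** Let $n\ge1$. A point $(\theta,x)$ with $\theta\in I_0$ is *$n$-critical* if, for every $1\le j\le n$,
$$\#\{-j<k\le0:\ x_k\notin C\}\le\beta j\qquad\text{and}\qquad\#\{0<k\le j:\ x_k\notin E\}\le\beta j.$$
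Let $I_n=I_n(\omega)$ be the set of base coordinates of the $n$-critical points.

The triples $(\omega,\theta,x)$ with $(\theta,x)$ $n$-critical form a compact set, and $I_0\supset I_1\supset I_2\supset\cdots$. If $(\theta,x)$ is $n$-critical for all $n$, then $(*)$ gives $\underline L^\pm(\theta,x)\ge-\log\gamma>0$, so its orbit is a sink-source orbit.

The *depth* of a kick $u$ is
$$r_u=\max\{m,\ \sup\{n:\theta_u\in I_n\}\}\in[m,\infty].$$
The kick is *deep* if $r_u>m$.

**Definition 6.2 (Slow return condition).** Let $\mathcal F$ be the set of slow irrational frequencies such that
$$I_n\cap(I_n+k\omega)=\emptyset\qquad\text{for all }n>m\text{ and }1\le k\le\lambda^4n^3.$$

In the rest of this section $\omega\in\mathcal F$, and $\theta\in\mathbb T$ is arbitrary. Two kicks of depth at least $n>m$ are then more than $\lambda^4n^3$ apart.

**Lemma 6.1.** *Let $u$ be a kick of finite depth and let $j\ge1$. Among the times $k$ with $|k-u|\le j$:*

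*(a) at most $28j/m$ lie within distance $3m$ of a kick $v\ne u$;*

*(b) at most $j/\lambda^3$ lie within distance $\lambda r_v$ of a deep kick $v\ne u$ with $r_v\le r_u$.*

*Proof.* Let $V\ni u$ be a set of integers that are at least $L$ apart, and let $\rho\le L/2$. If $v\in V\setminus\{u\}$ lies within $\rho$ of one of our times, then $|v-u|\le j+|v-u|/2$, so $|v-u|\le2j$. There are at most $4j/L$ such $v$. Hence at most $4j(2\rho+1)/L$ of our times lie within $\rho$ of $V\setminus\{u\}$.

For (a), let $V$ be the set of all kicks, with $L=m^2$ and $\rho=3m$. For (b), fix $m<n\le r_u$ and let $V$ consist of $u$ and the kicks of depth $n$, with $L=\lambda^4n^3$ and $\rho=\lambda n$. Summing over $n$ gives at most $12j\lambda^{-3}\sum_{n>m}n^{-2}\le j/\lambda^3$. ∎

Call an interval of times $[s,t]$ *clean* if $t-s\ge m$ and every kick $u\in[s,t)$ satisfies $s+3r_u\le u\le t-3r_u$.

**Proposition 6.1 (Trapping).** *If $[s,t]$ is clean and $x_s\notin E$, then $x_t\in C$.*

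*Proof.* Suppose that $[s,t]$ is a shortest clean interval carrying an orbit with $x_s\notin E$ and $x_t\notin C$. By Lemma 5.2(a), $[s,t)$ contains a kick. Let $u$ be one of maximal depth. Call a time $k$ *free* if $|k-u|\le2r_u$ and $|k-v|\ge3r_v$ for every other kick $v\in[s,t)$.

If $k\le u$ is free, then $[s,k]$ is a shorter clean interval, so $x_k\in C$. If $k>u$ is free, then $[k,t]$ is a shorter clean interval. Since $x_t\notin C$, this forces $x_k\in E$.

By Lemma 6.1, for every $j\le2r_u$ at most $28j/m+j/\lambda^3\le\beta j$ of the times with $|k-u|\le j$ fail to be free. Thus $(\theta_u,x_u)$ is $2r_u$-critical, which contradicts the definition of $r_u$. ∎

## 7. Structure of critical sets

In this section the frequencies are only assumed to be slow. If $(\theta,x)$ is $1$-critical, then $x_0\in C_i$ and $x_1\in E_j$ for some $i,j$. So, modulo $1$, $|g(\theta)|$ lies within $2\eta$ of $c_i-e_j$. For $i\ne j$, the representative of $c_i-e_j$ in $[0,1)$ lies in $(a+2\eta,1-2\eta)$, which is impossible. Therefore
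$$x_0\in C_i,\qquad x_1\in E_i,\qquad |g(\theta)|\in[d_i-2\eta,d_i+2\eta].\tag{7.1}$$
In particular, by (5.1), a kick over $G$ is never deep.

**Definition 7.1 (Itinerary).** The *itinerary* of an $n$-critical point records the side of $\frac12$ on which $\theta$ lies, and one letter for each time $-n<k\le n$. The letter is $i$ if $k\le0$ and $x_k\in C_i$, or if $k>0$ and $x_k\in E_i$. Otherwise it is $0$.

**Lemma 7.1.** *For $n\ge m$, at most $\gamma^{-n/4}$ itineraries occur among the $n$-critical points of all slow frequencies together.*

*Proof.* Split each half of the word into at most $n/q+1$ blocks of at most $q$ times. A block contains at most one kick. By Lemma 5.2(a), the letter changes at most once along any stretch of quiet steps in a block. So it changes at most three times in a block, which leaves at most $3^4q^3$ possibilities. The total is at most $2(81q^3)^{2n/q+2}$. This is below $\gamma^{-n/4}$ for all $n\ge m$, because $(\log q)/m\to0$ as $\lambda\to\infty$. ∎

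**Proposition 7.1.** *Let $(\theta,x)$ and $(\theta',x')$ be $n$-critical for slow frequencies $\omega$ and $\omega'$ respectively, with the same itinerary. Then*
$$\|\theta-\theta'\|\le\gamma^n+\tfrac14\|\omega-\omega'\|.$$

*Proof.* Put $\Delta=\|\theta-\theta'\|+\|\omega-\omega'\|$ and $\varepsilon_k=|g(\theta_k)-g(\theta'_k)|$. Lemma 5.1 gives $\varepsilon_k\le\pi\sqrt\lambda\,|k|\Delta$ for all $k\ne0$. It gives $\varepsilon_k\le\pi|k|\Delta$ for $0<|k|<q$, since these steps are quiet for both orbits. As $\sqrt\lambda\sum_{k\ge q}k\gamma^k\to0$, we obtain
$$\sum_{k\ne0}\gamma^{|k|}\varepsilon_k\le K\Delta.$$

Let $L_k=\Lambda$ if the $k$-th letter is $0$, and $L_k=\alpha$ otherwise. Then
$$\begin{aligned}
\|f(x_k)-f(x_k')\|&\le L_k\big(\|f(x_{k-1})-f(x'_{k-1})\|+\varepsilon_{k-1}\big)&&(-n<k\le0),\\
\|x_k-x_k'\|&\le L_k\big(\|x_{k+1}-x'_{k+1}\|+\varepsilon_k\big)&&(0<k\le n).
\end{aligned}$$
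By Definition 6.1 and $(*)$, both $L_0L_{-1}\cdots L_{1-j}$ and $L_1\cdots L_j$ are at most $\gamma^j$ for $j\le n$. Iterating the two inequalities and adding gives
$$\|f(x_0)-f(x_0')\|+\|x_1-x_1'\|\le2\gamma^n+K\Delta.$$

Since $g(\theta)=x_1-f(x_0)$ modulo $1$, the left side is at least $\|g(\theta)-g(\theta')\|$. By (7.1), $\theta$ and $\theta'$ lie in the same one of the intervals of Lemma 5.1(c), on which $g$ varies by $4\eta<\frac12$. Hence
$$\kappa\sqrt\lambda\,\|\theta-\theta'\|\le2\gamma^n+K\|\theta-\theta'\|+K\|\omega-\omega'\|.$$
For large $\lambda$ this gives the claim. ∎

## 8. Parameter Space

### 8.1 Parameter exclusion

**Proposition 8.1.** *The set $\mathcal F$ is measurable, and $|\mathcal F|\to1$ as $\lambda\to\infty$.*

*Proof.* For each $n$ and $k$, the condition $I_n\cap(I_n+k\omega)\ne\emptyset$ is closed in $\omega$. This gives measurability. The frequencies that are not slow have measure at most $2q|I_0|\le4\lambda^{-1/20}$.

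Fix $n>m$, $k\ge1$ and two itineraries. Consider the slow $\omega$ for which there are $n$-critical points over some $\theta$ and over $\theta+k\omega$, having these two itineraries respectively. If $\omega$ and $\omega'$ are two such frequencies, two applications of Proposition 7.1 give
$$\|k(\omega-\omega')\|\le2\gamma^n+\tfrac12\|\omega-\omega'\|.$$
If they lie in a common arc of length $1/(2k)$, the left side equals $k\|\omega-\omega'\|$, so $\|\omega-\omega'\|\le4\gamma^n/k$. The circle is covered by $2k$ such arcs. Hence these frequencies have outer measure at most $8\gamma^n$.

Summing over $k$, over $n$ and over the pairs of itineraries, Lemma 7.1 gives
$$|\mathbb T\setminus\mathcal F|\le4\lambda^{-1/20}+\sum_{n>m}8\lambda^4n^3\gamma^{n/2}\longrightarrow0.\qquad∎$$

### 8.2 Final set of parameters

With $N=\lfloor1/(19\sigma)\rfloor$, define
$$\begin{aligned}
\Omega_1&=\{\omega\in\mathcal F:\ \|k\omega\|>2\sigma\text{ for }1\le k\le N\},\\
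\Omega_2&=\{\omega=(1+\tau)/q:\ \sigma<\tau<\tfrac32\sigma\}\setminus\mathbb Q.
\end{aligned}$$
Then $|\Omega_1|\ge|\mathcal F|-4\sigma N\ge|\mathcal F|-\frac4{19}>\frac34$.

If $\omega\in\Omega_2$, then $\|q\omega\|<2\sigma$ and $q\le N$, so the two sets are disjoint. Every $\omega\in\Omega_2$ is slow, since $\|k\omega\|\ge1/q-\tau>|I_0|$ for $1\le k<q$.

## 9. Proof of the Theorem 3.1

### 9.1 Construction of the graphs

One criterion serves both parts of the theorem.

**Proposition 9.1.** *Let $\omega$ be irrational and let $\ell\ge1$ be an integer. Let $R,U\subset\mathbb T$ be measurable, with $|R|>1-\beta$, $|U|>0$ and $U\cup(U+\ell\omega)\subset R$. Suppose that every orbit satisfies:*

*(i) if $\theta_s,\theta_t\in R$, $t-s\ge m$ and $x_s\notin E$, then $x_t\in C$;*

*(ii) if $\theta_s\in U$ and $x_s\notin E_1$, then $x_{s+\ell}\in C_1$.*

*Then there are invariant graphs $\Phi,\Psi$ such that (3.1) holds for almost every $\theta$. For these $\theta$ we also have $\overline L^+(\theta,\Phi(\theta))\le\log\gamma$ and $\overline L^-(\theta,\Psi(\theta))\le\log\gamma$. If $R$ and $U$ are open, all this holds for every $\theta$, and $\Phi,\Psi$ are $C^1$.*

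*Proof.* Let $\Theta$ be the set of $\theta$ whose forward and backward orbits both visit $U$ infinitely often and visit $R$ with lower frequency greater than $1-\beta$. This set is invariant and has full measure. Fix $\theta\in\Theta$. For each $s$ with $\theta_s\in U$, define closed arcs in the fibre over $\theta$ by
$$A_s=\{x:\ x_{s+\ell}\in C_1\},\qquad Z_s=\{x:\ x_s\in E_1\}.$$
By (ii), $A_s\cup Z_s=\mathbb T$. If $t\ge s+\ell+m$, then (i) gives $A_s\cap Z_t=\emptyset$. Consequently $A_s\subset A_t$ and $Z_t\subset Z_s$.

By (i) again, orbits from $A_s$ lie in $C$ at every time $k\ge s+\ell+m$ with $\theta_k\in R$. Likewise, orbits from $Z_s$ lie in $E$ at every time $k\le s-m$ with $\theta_k\in R$. Hence $(*)$ shows that $|A_s|\to0$ as $s\to-\infty$, and $|Z_s|\to0$ as $s\to+\infty$. We can therefore define
$$\{\Phi(\theta)\}=\bigcap_sA_s,\qquad\{\Psi(\theta)\}=\bigcap_sZ_s.$$
The definition commutes with $F_\omega$, and both functions are pointwise limits of measurable ones. Extended by $0$ outside $\Theta$, they are invariant graphs.

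If $x\ne\Psi(\theta)$, then $x\notin Z_s$ for some $s$, so both $x$ and $\Phi(\theta)$ lie in $A_s$. By $(*)$, $\partial x_n/\partial x=O(\gamma^n)$ uniformly on $A_s$. This gives the first limit in (3.1) and the bound on $\overline L^+$. If $x\ne\Phi(\theta)$, then $x$ and $\Psi(\theta)$ lie in a common $Z_s$, on which $\partial x_{-n}/\partial x=O(\gamma^n)$. This gives the second limit and the bound on $\overline L^-$.

Now let $R$ and $U$ be open. By unique ergodicity, for all large $j$ and all $\theta$, any $j$ consecutive times include at most $\beta'j$ with $\theta_k\notin R$, for some fixed $\beta'<\beta$. Every orbit also visits $U$ infinitely often in both directions. So $\Theta=\mathbb T$. Moreover there is $M$ such that, along every orbit from $A_s$, the product of $f'$ over any $j$ consecutive times from $s+\ell$ onwards is at most $M\gamma^j$.

Let $V$ be any arc shorter than half of some component of $U$. Then $V+s\omega\subset U$ for a sequence of times $s\to-\infty$. For $\theta\in V$, let $\phi_s(\theta)\in A_s$ be the point $x$ with $x_{s+\ell}=c_1$. The maps $\phi_s$ are $C^1$ and converge uniformly to $\Phi$ on $V$. The chain rule gives
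$$\phi_s'(\theta)=\sum_{j=1}^{|s|-\ell}g'(\theta_{-j})\prod_{k=1}^{j-1}f'(x_{-k}).$$
The $j$-th term is bounded by $M\gamma^{j-1}\max|g'|$. It converges uniformly on $V$, because $x_{-k}\to\Phi(\theta_{-k})$ uniformly for each $k$. Thus $\phi_s'$ converges uniformly, and $\Phi$ is $C^1$.

For $\Psi$, apply the same argument with $s\to+\infty$ to the point defined by $x_s=e_1$. Its derivative in $\theta$ is $-\sum_{j=0}^{s-1}g'(\theta_j)\prod_{k=0}^jf'(x_k)^{-1}$. ∎

### 9.2 Proof of part (a): synchronisation

Let $\omega\in\mathcal F$. Disjointness of translates gives $|I_n|\le(\lambda^4n^3)^{-1}$ for $n>m$. Hence the set
$$W=\bigcup_{n>m}\ \bigcup_{|k|\le\lambda n}(I_n+k\omega)$$
has measure at most $\lambda^{-3}$. Put $\ell=6m$ and
$$R=\mathbb T\setminus\Big(W\cup\bigcup_{|k|<3m}(I_0+k\omega)\Big),\qquad U=\{\theta\in R:\ \theta_{3m}\in G,\ \theta_{6m}\in R\}.$$
Then $|R|>1-\beta$. Since $\omega$ is slow, the sets $G\pm3m\omega$ miss $I_0+k\omega$ for $|k|<3m$. So $|U|\ge|G|-2|W|>0$.

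If $\theta_s\in R$, then $|s-v|\ge3r_v$ for every kick $v$. Condition (i) is therefore Proposition 6.1, and condition (ii) is (5.2). Proposition 9.1 now gives (3.1).

### 9.3 Proof of part (a): the sink-source orbit

Let $\omega\in\Omega_1$. By Dirichlet's theorem there is $1\le Q\le N$ with $\|Q\omega\|\le1/(N+1)$. Thus $2\sigma<\|Q\omega\|<19\sigma$. Let $T=[\frac12-\sigma,\frac12]\subset S$. For every $\theta\in T$,
$$\theta_{\pm Q}\in G,\qquad \theta_k\notin S\quad\text{for }0<|k|\le Q.\tag{9.1}$$
In particular $q\le Q<\lambda/2$.

Any $\lambda^2$ consecutive times contain a kick over $G$. Indeed, rotation by $Q\omega$ moves by less than the length of a component of $G$, and goes round the circle within $1/\sigma$ iterates, while $Q/\sigma=O(\lambda)$.

For $\theta\in T$, call a time $u$ a *marker* if $u=\pm Q$, or if $|u|>Q$, $\theta_u\in G$ and
$$\min\{|v|,|v-u|\}>\lambda r_v\qquad\text{for every deep kick }v\text{ with }0<|v|\le2|u|.\tag{9.2}$$
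For fixed $u$ this is an open condition on $\theta$, because $G$ is open and the $I_n$ are closed. For markers $u<0<u'$, define closed arcs in the fibres at times $0$ and $1$ by
$$X_u=\{x_0:\ x_{u^+}\in C_1\},\qquad Y_{u'}=\{x_1:\ x_{u'^-}\in E_1\}.$$

We will use the following consequence of Proposition 6.1.

> $(**)$ Let $u<u'$ be kicks. If every kick $v$ strictly between them has distance at least $6r_v$ from both, then $[u^+,u'^-]$ is clean. Hence $x_{u^+}\in C_1$ implies $x_{u'^-}\in C$.

Kicks that are not deep satisfy this distance condition automatically, since $q\ge6m$.

*Step 1: the first markers.* By (9.1) and Lemma 5.2, an orbit through $X_{-Q}$ lies in $C_1$ at all times $-2m\le k\le0$. An orbit through $Y_Q$ lies in $E_1$ at all times $1\le k\le2m$. Otherwise it would enter $H$ and, again by (9.1) and Lemma 5.2, would be in $H$ at time $Q^-$. In particular $X_{-Q}\subset C_1$ and $Y_Q\subset E_1$.

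*Step 2: the arcs are nested.* Let $u,u'$ be markers of the same sign with $|u|<|u'|$, and let $v$ be a deep kick between them. By (9.2) for $u'$, both $|v|$ and $|v-u'|$ exceed $\lambda r_v$. If $|v|>2|u|$, then $|v-u|>\lambda r_v/2$. Otherwise $|u|>\lambda/2>Q$, and (9.2) for $u$ gives $|v-u|>\lambda r_v$. So $(**)$ applies between the two markers.

Together with (5.2) at $u$, this gives $X_{u'}\subset X_u$ for negative markers. For positive markers it gives
$$x_{u^-}\notin E_1\ \Longrightarrow\ x_{u^+}\in C_1\ \Longrightarrow\ x_{u'^-}\notin E_1,$$
that is, $Y_{u'}\subset Y_u$.

*Step 3: connectedness.* By Steps 1 and 2, we may regard $X_u\subset C_1$ and $Y_{u'}\subset E_1$ as intervals of $\mathbb R$. Let $T^+$ be the set of $\theta\in T$ for which $f(X_u)+g(\theta)$ lies strictly above $Y_{u'}$ for some markers $u<0<u'$. Define $T^-$ in the same way with "strictly below".

Both sets are open in $T$, and they are disjoint by Step 2. The left endpoint of $T$ lies in $T^+$, because $|g|=d_1-3\eta$ there. The right endpoint lies in $T^-$, because $|g|=a$ there. Since $T$ is connected, some $\theta\in T$ lies in neither set. For this $\theta$,
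$$\text{for all markers }u<0<u',\text{ some orbit has }x_{u^+}\in C_1\text{ and }x_{u'^-}\in E_1.\tag{9.3}$$

*Step 4: the depth is infinite.* Step 1 and (9.3) for the markers $\pm Q$ give $\theta\in I_{2m}$, so the kick $0$ is deep. Suppose that $n=r_0$ is finite, and put $j=\lfloor\lambda^4n^3/2\rfloor$. By Definition 6.2, every deep kick $v$ with $0<|v|\le2j$ has $r_v<n$, and hence $|v|>\lambda^4r_v^3>\lambda r_v$.

Each of $[-j,-j/2]$ and $[j/2,j]$ contains at least $j/(3\lambda^2)$ kicks over $G$. By Lemma 6.1(b), at most $j/\lambda^3$ of them lie within $\lambda r_v$ of one of these deep kicks $v$. So there are markers $u\in[-j,-j/2]$ and $u'\in[j/2,j]$.

This pair satisfies the hypothesis of $(**)$. For $v=0$ this holds because $j/2\ge6n$. For the other deep kicks between $u$ and $u'$ it follows from (9.2), since $|v|\le j\le2\min\{|u|,u'\}$. The conclusion of $(**)$ contradicts (9.3).

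Thus $\theta\in I_n$ for every $n$. The $n$-critical points over $\theta$ form a decreasing sequence of non-empty compact sets. Any point of their intersection has a sink-source orbit. This completes part (a).

### 9.4 Proof of part (b)

Let $\omega\in\Omega_2$, so that $q\omega=1+\tau$ with $\sigma<\tau<\frac32\sigma$. Call a maximal sequence of kicks $u,u+q,\dots,u+lq$ a *passage*. Since $\omega$ is slow, no other kicks occur during a passage.

The base points of a passage cross $I_0$ from left to right in steps of length $\tau$. As $\tau<\frac32\sigma$, they visit the left component of $G$, then $S'$, then the right component of $G$. As $\tau>\sigma$, they visit $S$ at most twice, and these visits are consecutive.

We claim that a passage followed by at least $m$ quiet steps maps $H$ into $P_4$. Apply Lemma 5.2(b) at each kick, starting from $H=[\min P_2,\max P_1]$.

- An upper bound $\max P_i$ is preserved by every kick. The visits to $G$, $S'$ and $G$ improve it from $\max P_1$ to $\max P_2$, then $\max P_3$, then $\max P_4$.
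- The lower bound $\min P_2$ is preserved until the first visit to $S$. After the visits to $S$ we have the lower bound $\min P_4$, which the remaining kicks preserve.

This proves the claim. Note that $P_4=C_1$ modulo $1$.

Let $R=\mathbb T\setminus\bigcup_{|k|\le q}(I_0+k\omega)$. This set is open, and $|R|\ge1-(2q+1)|I_0|>1-\beta$. If $\theta_s,\theta_t\in R$ with $s<t$, the kicks between $s$ and $t$ form complete passages, each preceded and followed by at least $m$ quiet steps. If there is at least one such kick, Lemma 5.2(a) and the claim show that $x_s\notin E_1$ implies $x_t\in C_1$. Together with Lemma 5.2(a) for the case of no kicks, this proves (i).

It also proves (ii) for the open set
$$U=\{\theta\in R:\ \theta_\ell\in R,\ \theta_k\in\operatorname{int}I_0\text{ for some }0<k<\ell\}.$$
This set is non-empty for a suitable $\ell$, by minimality of the rotation. Proposition 9.1 gives part (b), and Theorem 3.1 is proved. ∎

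### 9.5 Discontinuity of the graphs

We justify Remark (c), which is a form of Jäger's sink-source criterion [10]. Let $\omega\in\Omega_1$, and suppose that $\Phi$ agrees almost everywhere with a continuous function on some open arc. The iterates of this piece of curve agree on overlaps, so they form a continuous invariant curve.

Its exponent is negative, so by unique ergodicity it attracts a neighbourhood. Its basin is therefore open, and $\overline L^+<0$ on the basin. The complement $Z$ of the basin is compact and invariant. By (3.1), over almost every $\theta$ it contains no point other than $\Psi(\theta)$. So the only possible invariant probability measure on $Z$ is the one carried by $\Psi$, and unique ergodicity gives $\overline L^-<0$ everywhere on $Z$.

There is then no sink-source orbit, contrary to part (a). The argument for $\Psi$ is the same with time reversed.
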